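\documentclass[12pt, a4paper]{amsart}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\F}{{\mathbb F}}

\begin{document}
\title{Curves of genus 3 with more than $2q+6$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $N_q(3)$ be the largest number of rational points on a smooth, projective,
geometrically irreducible curve of genus $3$ over the finite field $\F_q$.
For small $q$, one of the most useful estimates for this number comes from the
work of K.-O.~St\"{o}hr and J.F.~Voloch \cite{S-V}. It says that such a curve has
at most $2q+6$ rational points, unless it is a plane quartic on which the Frobenius
image of every point lies on the tangent line at that point. Quartics with the latter
property are called Frobenius non-classical.

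In his Harvard lectures \cite{Se85}, J-P.~Serre guessed which curves exceed the bound,
and J.~Top \cite[Prop.~1.1]{Top} confirmed the guess. The purpose of this note is to
give a short and elementary proof of Top's result, which reads as follows.

\begin{prop}\label{main}
Up to isomorphism over the ground field $\F_q$, exactly two curves of genus $3$ have
more than $2q+6$ rational points:
\begin{enumerate}
\item for $q=8$, the plane quartic
$$x^4+y^4+z^4+x^2y^2+y^2z^2+x^2z^2+x^2yz+xy^2z+xyz^2=0,$$
with $24$ rational points;
\item for $q=9$, the Fermat quartic $x^4+y^4+z^4=0$, with $28$ rational points.
\end{enumerate}
\end{prop}

Hence $N_8(3)=24$, $N_9(3)=28$, and $N_q(3)\leq 2q+6$ for all other $q$.
(The paper \cite{Top} also tabulates $N_q(3)$ for $q<100$, using further bounds and
explicit examples. That table is not rederived here.)

Top's proof, much of which he traces to \cite{Se85}, turns the residual intersection
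of the tangent lines with the curve into an endomorphism of the Jacobian and studies
its eigenvalues. It also needs the Hasse-Weil bound, two results of A.~Hefez and
J.F.~Voloch \cite{H-V}, and a descent to $\F_2$. We keep only its first step, the
St\"{o}hr-Voloch argument. After that we compare orders of vanishing at a rational point
on the two sides of one identity. This single comparison yields the characteristic,
the value of $q$, and all coefficients of the equation of the curve. The only results
used without proof are the canonical model of a curve of genus $3$, the genus of a
smooth plane quartic, and B\'{e}zout's theorem.

Parts of the proposition are accessible by other known methods. H.~Borges and M.~Homma
\cite[Cor.~3.2]{B-H} show that an irreducible Frobenius non-classical plane curve of
degree $d>1$ has $d\geq\sqrt{q}+1$, with equality only for the Hermitian curve. This
covers $q\geq 9$, by way of the Hasse-Weil bound and a characterization of the Hermitian
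curve. In characteristic $2$, R.~Oyono and C.~Ritzenthaler \cite[\S~4]{O-R} identify the
quartics with reducible tangential correspondence as twists of the Klein quartic, using
a descent and a computer search. Local computations with the identity expressing
non-classicality are standard, see for instance \cite[\S~2]{B-H} and
\cite[Lemma~2.2]{ADL}, and no novelty is claimed for Lemma~\ref{local}(a) below.
Taking a triangle of flexes as coordinate triangle for the Klein quartic is classical
as well; see \cite{El} for this curve. What is added here is the observation that the
exact leading term in Lemma~\ref{local}(b) determines the curve.

Section~\ref{bound} recalls the St\"{o}hr-Voloch argument. In Section~\ref{quartics} we
show that at most two curves exceed the bound, and in Section~\ref{curves} that the two
curves listed above do.

\section{The St\"{o}hr-Voloch bound}\label{bound}
In this section and the next, $p$ is the characteristic of $\F_q$, and $C/\F_q$ is a
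curve of genus $3$ whose number $N$ of rational points satisfies $N>2q+6$.
A hyperelliptic curve over $\F_q$ is a double cover of a conic and so has at most $2q+2$
rational points. Therefore the canonical map identifies $C$, over $\F_q$, with a smooth
plane quartic $F(x,y,z)=0$.

For $P\in C(\F_q)$, let $T_P$ be the tangent line at $P$, and let $e\in\{2,3,4\}$ be the
intersection multiplicity of $T_P$ and $C$ at $P$. We call projective coordinates over
$\F_q$ {\sl adapted to $P$} if $P=(0:0:1)$ and $T_P$ is the line $y=0$. In such
coordinates we put $z=1$ and write $f(x,y):=F(x,y,1)$. Then $x$ is a local parameter on
$C$ at $P$, and $y$ vanishes there to order $e$. So the monomial $x^iy^j$ has order
$i+ej$, and
\begin{equation}\label{shape}
f=ax^e+by+(\mbox{a combination of monomials of order}>e)
\end{equation}
with $a,b\in\F_q^*$. As functions on $C$, it follows that
\begin{equation}\label{lead}
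y=-(a/b)x^e+\cdots\qquad\mbox{and}\qquad f_x=eax^{e-1}+\cdots.
\end{equation}
Here and below, the dots stand for a function of higher order at $P$ than the displayed
power of $x$, and subscripts $x,y,z$ denote partial derivatives.

\begin{lem}[St\"{o}hr-Voloch]\label{SV}
In coordinates adapted to any $P\in C(\F_q)$, the identity
$xf_x+yf_y=x^qf_x+y^qf_y$ holds on $C$.
\end{lem}
\begin{proof}
Consider the form $G:=x^qF_x+y^qF_y+z^qF_z$ of degree $q+3$. Its formation commutes with
linear changes of coordinates over $\F_q$, by the chain rule and because raising to the
$q$th power is $\F_q$-linear. So we may examine it near a rational point $P$ in
coordinates adapted to $P$. Euler's relation gives $xF_x+yF_y+zF_z=0$ on $C$, hence
$$G(x,y,1)=(x^q-x)f_x+(y^q-y)f_y\quad\mbox{on }C.$$
By (\ref{lead}), this has order at least $e\geq2$ at $P$. Counted with multiplicity, $G$
therefore has at least $2N>4(q+3)$ zeros on $C$. By B\'{e}zout's theorem
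\cite[Ch.~I, Cor.~7.8]{HAG}, a form of degree $q+3$ which does not vanish identically on
$C$ has exactly $4(q+3)$ zeros there. So $G$ vanishes on $C$.
\end{proof}

\section{Non-classical quartics near a rational point}\label{quartics}
Take coordinates adapted to a point $P\in C(\F_q)$. Let $f_d$ be the homogeneous part
of $f$ of degree $d$, and put
$$h:=xf_x+yf_y-f=f_2+2f_3+3f_4.$$
Thus $h$ arises from $f$ by multiplying each monomial $x^iy^j$ by $i+j-1$.

\begin{lem}\label{local}
With $e$ and $a$ as in {\rm(\ref{shape})}, the following hold.
\begin{itemize}
\item[(a)] Either $p=3$ and $e=4$, or $p=2$ and $e=3$.
\item[(b)] On $C$ one has $h=ax^{q+e-1}+\cdots$.
\item[(c)] $q\geq5$.
\end{itemize}
\end{lem}
\begin{proof}
By Lemma~\ref{SV} we have $h=x^qf_x+y^qf_y$ on $C$. The term $y^qf_y$ has order at least
$qe>q+e-1$, so (\ref{lead}) gives
$$h=eax^{q+e-1}+\cdots.$$
On the other hand, (\ref{shape}) gives $h=(e-1)ax^e+\cdots$. Since $q+e-1>e$, we must
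have $e\equiv1\bmod p$. This proves (a) and (b).

As $e\geq3$, the line $T_P$ contains at most one point of $C$ besides $P$. Each of the
$q$ other rational lines through $P$ contains at most three. So $2q+7\leq N\leq 3q+2$,
which is (c).
\end{proof}

We now treat the two characteristics in turn. In both, the monomials occurring in $h$
will have pairwise distinct orders, so that the order of $h$ is the least order of a
monomial with nonzero coefficient. We write
$$U=bz^2+c_1xz+c_2yz+c_3x^2+c_4xy+c_5y^2$$
for a quadratic form over $\F_q$ whose coefficients are to be determined.

\medskip
(1). Suppose $p=3$. Then $q\geq9$, and the tangent at a rational point meets $C$ in that
point only. Choose distinct rational points $P$ and $R$ on $C$. The lines $PR$, $T_P$,
$T_R$ form a triangle, and we take them to be $x=0$, $y=0$, $z=0$ respectively. These
coordinates are adapted to $P$. Both $F(x,0,z)$ and $F(x,y,0)$ are multiples of $x^4$,
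so $F=ax^4+yzU$. Rescaling $F$ and $y$, we may assume $a=b=1$. Then
$$h=f_2-f_3=c_1xy+c_2y^2-c_3x^2y-c_4xy^2-c_5y^3,$$
and these five monomials have orders $5,8,6,9,12$. By Lemma~\ref{local}(b), the order
of $h$ is $q+3\geq12$. Hence $q=9$ and $c_1=c_2=c_3=c_4=0$. Since $y=-x^4+\cdots$, we
get $h=c_5x^{12}+\cdots$, and Lemma~\ref{local}(b) gives $c_5=1$. So $C$ is the curve
$$x^4+y^3z+yz^3=0\quad\mbox{over }\F_9.$$

\medskip
(2). Suppose $p=2$. Then $q\geq8$, and the tangent at a rational point meets $C$ three
times in that point and once in another point, which is necessarily rational. Starting
from any $P\in C(\F_q)$, define rational points $Q$ and $R$ by
$$T_P\cdot C=3P+Q,\qquad T_Q\cdot C=3Q+R.$$
The line $T_P$ meets $C$ transversally at $Q$, so $T_Q\neq T_P$, and $P,Q,R$ are not
collinear. Take $P=(0:0:1)$, $Q=(1:0:0)$ and $R=(0:1:0)$. These coordinates are adapted
to $P$, and $F(x,0,z)=ax^3z$ and $F(x,y,0)=cxy^3$ with $ac\neq0$. Rescaling $F$ and $y$
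so that $a=b=1$, we obtain
$$F=x^3z+cxy^3+yzU.$$
In characteristic $2$ one has $h=f_2+f_4$, and by Lemma~\ref{local}(b) this has order
$q+2\geq10$. We use this at each of the three points.

At $P$ we find $h=c_1xy+c_2y^2+cxy^3$, with monomials of orders $4,6,10$. Hence $q=8$
and $c_1=c_2=0$. Since $y=x^3+\cdots$, we get $h=cx^{10}+\cdots$, and
Lemma~\ref{local}(b) gives $c=1$. Now
$$F=x^3z+y^3x+z^3y+c_3x^2yz+c_4xy^2z+c_5y^3z.$$

The coordinates $(y:z:x)$ are adapted to $Q$. There we put $x=1$, and $y,z$ have orders
$1,3$. We find $h=c_3yz+c_5y^3z+yz^3$, with monomials of orders $4,6,10$. Hence
$c_3=c_5=0$.

As $c_5=0$, the tangent at $R$ is $x=0$, so the coordinates $(z:x:y)$ are adapted to
$R$. There we put $y=1$, and $z,x$ have orders $1,3$. We find $h=c_4zx+zx^3$, with
monomials of orders $4,10$. Hence $c_4=0$, and $C$ is the Klein quartic
$$x^3z+y^3x+z^3y=0\quad\mbox{over }\F_8.$$

\medskip
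All changes of coordinates were defined over $\F_q$. We have thus shown that a curve of
genus $3$ with more than $2q+6$ rational points can exist only for $q\in\{8,9\}$, and
that over each of these two fields any two such curves are isomorphic.

\section{The two curves with many points}\label{curves}
It remains to check that the two quartics in Proposition~\ref{main} are smooth, hence
of genus $3$, and have the stated numbers of points. Since $24>2\cdot8+6$ and
$28>2\cdot9+6$, they then represent the two isomorphism classes allowed by
Section~\ref{quartics}.

For $q=8$, let $K$ be the quartic form in the proposition. Its partial derivatives are
$yz(y+z)$, $xz(x+z)$ and $xy(x+y)$. Their common zeros are the seven points of
${\mathbb P}^2(\F_2)$, and $K$ takes the value $1$ at each of them. So the curve is
smooth. It has no rational point with $z=0$, because $K(x,y,0)=(x^2+xy+y^2)^2$ and
$\F_4\not\subset\F_8$. To count the other points, note that
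$$K(x,y,1)=u^2+uw+w^2+1,\qquad\mbox{where }u=x^2+x,\quad w=y^2+y.$$
The map $t\mapsto t^2+t$ sends $\F_8$ two-to-one onto the set consisting of $0$ and the
three solutions of $u^3+u=1$. If $u=w$, then $K(x,y,1)=(u+1)^2\neq0$. If $u\neq w$, then
the equality
$$(u+w)K(x,y,1)=(u^3+u)+(w^3+w)$$
shows that $K(x,y,1)=0$ precisely when $u$ and $w$ are both nonzero. This leaves $6$
pairs $(u,w)$, and therefore $4\cdot6=24$ points.

For $q=9$, the partial derivatives of $x^4+y^4+z^4$ are $x^3,y^3,z^3$, so the curve is
smooth. The map $t\mapsto t^4$ sends $\F_9^*$ four-to-one onto $\F_3^*$. The nonzero
triples in $\F_3^3$ with sum zero are $\pm(1,1,1)$ and the six permutations of
$(1,-1,0)$. Hence the curve has $(2\cdot4^3+6\cdot4^2)/8=28$ rational points.

The proof of Proposition~\ref{main} is now complete.

\end{document}
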